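# Patience and Misspecification

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a patient, forward-looking agent who fears that her models are misspecified and who may also be complexity averse. For such an agent, stability and learning are incompatible: a policy that always settles on one action is no better than a policy that ignores the data. Hence, unless learning is worthless, every optimal policy fails to settle under an open set of data-generating processes. We characterize exactly which long-run action frequencies can occur. We then derive endogenous misspecification concern from optimization. With one model, a safe arm and a risky arm, Lanzani's likelihood-ratio rule is exactly optimal among all policies.

## 1 Introduction

A decision maker who doubts her model will tend to become cautious when it forecasts badly and bolder when it forecasts well. Lanzani (2025) formalizes this by letting the robustness parameter of Hansen and Sargent (2001) follow a likelihood-ratio statistic, and finds that behavior can cycle forever. Fudenberg and Mudekereza (2026), henceforth FM, add a preference for simple worst-case beliefs and give conditions under which it removes the cycles in a two-action problem. Both papers assume that the agent is myopic and take the rule for her concern as a primitive. FM leave forward-looking agents as an open problem, citing the difficulty of combining misspecification concerns with dynamic consistency.

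Would an agent who plans ahead follow such a rule, and would she avoid the cycles? We answer both questions for a patient agent. She evaluates a policy by averaging robust control criteria, which may differ in the model, in the trust placed in it, and in complexity aversion. For a single decision with known preference parameters, this is FM's criterion. We impose no rule for updating beliefs or concerns. An optimal policy exists and remains optimal after every history it generates.

Our main result is that she cannot avoid cycles without giving up on learning. Suppose a policy, possibly randomized, eventually concentrates on one action under a dense set of data-generating processes (DGPs). Then some constant action is at least as good (Theorem 2). This holds for any number of actions, any compact family of criteria, and any positive concern for misspecification, however small. If different criteria have different worst cases, a stable optimal policy exists only when one action is best under all of them. FM's stabilization theorem works by producing such a dominant action, so under this condition no other route to stability is available.

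The reason is that Nature can fabricate any negligible fraction of the data at no long-run cost. An agent who wants to keep rejecting a model must therefore keep collecting evidence against it at a positive rate. Theorem 1 turns this observation into an exact description of long-run frequencies by linear inequalities.

We next show that endogenous concern is itself optimal. Consider guarantees that hold uniformly over a convex set of models. Without complexity aversion, each such guarantee is approximately attained by a myopic Bayesian whose concern increases with an average log-likelihood ratio (Theorem 3). With one model and two actions, Lanzani's own rule traces out the entire efficient frontier as its constant $c$ varies (Theorem 4). For example, take a central bank that wants its long-run payoff to fall at most $c$ below that of a currency peg, whatever happens. Lanzani's rule with constant $c$ is then the best policy under every degree of trust at which floating is worthwhile.

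Our exact results concern the patient limit. For a fixed discount function we obtain bounds but do not solve for the optimal plan. We also do not study intrapersonal equilibria among selves with different preferences.

### 1.1 Related Work

**Robust control and misspecification.** The static criterion comes from FM and builds on Cerreia-Vioglio et al. (2025). Each criterion is extended over time as in Hansen and Sargent (2001) and Maccheroni, Marinacci and Rustichini (2006). Lanzani (2025) supports his rule with approximate safety and consistency properties. Theorem 4 compares it with all policies and proves exact optimality. Hanany and Klibanoff (2009) and Battigalli et al. (2019) take other approaches to dynamic choice under ambiguity.

**Misspecified learning.** Nyarko (1991), Fudenberg, Romanyuk and Strack (2017), and Esponda, Pouzo and Yamamoto (2021) show that misspecified Bayesians can cycle. Those results concern a given learning rule, whereas Theorem 2 covers all rules.

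**Repeated games and approachability.** Our preliminary Proposition 1 adapts the theory of Blackwell (1956), Aumann and Maschler (1995), and Kohlberg (1975), with Nature as the informed player. We claim no novelty for it, and give a short proof by exponential weights (Cesa-Bianchi and Lugosi, 2006). Our constructions use review phases, as in Radner (1985). The duality in Theorem 4(iii) is familiar from Dworczak and Martini (2019).

**Attacks on bandit algorithms.** Jun et al. (2018) and Liu and Shroff (2019) show that an adversary who sees the chosen arm can cheaply mislead a low-regret algorithm. This is the closest precedent for the mechanism in Theorem 2. We assume only that the policy settles, with no restriction on the action it selects, and we identify what it can achieve.

## 2 Static Environment

### 2.1 Primitives and running example

The action set $A$ and the outcome set $Y$ are finite, and payoffs are $u:A\times Y\to\mathbb R$. Write $R$ for relative entropy and $H$ for Shannon entropy. A *criterion* $\theta=(q,\rho,\mu)$ consists of a structured model $q\in\Delta(Y)^A$, a degree of trust $\rho$, and a complexity parameter $\mu$. The misspecification concern is $\lambda=1/\rho$. Define

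$$
f_\theta(a,p):=\mathbb E_p[u(a,y)]+\rho R(p\Vert q_a)+\mu H(p),\qquad v(a;\theta):=\min_{p\in\Delta(Y)}f_\theta(a,p).
$$

A minimizer is a *worst case* for $a$ under $\theta$. The agent weighs a set $\Theta$ of criteria by a probability $\pi$.

**Assumption 1.** The set $\Theta$ is compact and $\pi$ has full support. Every $\theta\in\Theta$ satisfies $0\le\rho<\infty$, $\mu\le\rho$, and $q_a(y)>0$ for all $(a,y)$.

We maintain this assumption throughout. The bound on $\mu$ is without loss, since raising $\mu$ above $\rho$ does not change the value of any payoff vector (FM, Theorem 2). The function $f$ is jointly continuous and convex in $p$. Sections 3.1–3.4 use only these two properties, so they also cover other continuous convex penalties.

Let $M:=\max f-\min f$. For $\alpha\in\Delta(A)$ and $p\in\Delta(Y)^A$, put $f_\theta(\alpha,p):=\sum_a\alpha(a)f_\theta(a,p_a)$.

**Example 1 (FM's safe and risky arms).** Let $A=\{r,s\}$, with one good and one bad outcome. The risky arm $r$ pays 1 after the good outcome and 0 after the bad one. The safe arm $s$ pays $\bar u$. Models $q^H$ and $q^L$ give the good outcome probabilities $p_H>p_L$ under $r$, and both are uniform under $s$. The two corresponding criteria share parameters $0\le\mu<\rho$.

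### 2.2 Pooled criteria

For $\eta\in\Delta(\Theta)$, define

$$
G(a;\eta):=\min_{p\in\Delta(Y)}\int f_\theta(a,p)\,d\eta(\theta),\qquad G(\eta):=\max_aG(a;\eta).
$$

Here Nature must use the same distortion for all criteria. Therefore

$$
G(a;\eta)\ge\int v(a;\theta)\,d\eta(\theta),\tag{1}
$$

with equality exactly when the criteria in the support of $\eta$ share a worst case for $a$. If $\kappa:=\int(\rho-\mu)\,d\eta>0$, the Gibbs formula gives

$$
G(a;\eta)=-\kappa\log\sum_y\exp\Big\{\frac{\int\rho\log q_a(y)\,d\eta-u(a,y)}{\kappa}\Big\}.\tag{2}
$$

## 3 Dynamic Environment and Long-Run Behavior

### 3.1 Dynamic environment

In period $t$ the agent chooses $a_t$ and observes $y_t$. A *policy* $\sigma$ maps histories $h_t=(a_1,y_1,\dots,a_t,y_t)$ to $\Delta(A)$. It is *pure* if it never randomizes. A *distortion rule* specifies the distribution $p_t$ of $y_t$ as a function of $(h_{t-1},a_t)$. As in the static criterion, Nature sees the action and pays only for distorting that action. This feature is essential to our results.

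A *discount function* is a nonincreasing sequence $\beta=(\beta_t)_{t\ge1}$ that sums to one. The value of $\sigma$ under $\theta$ is

$$
U^\beta_\theta(\sigma):=\inf\ \mathbb E\Big[\sum_t\beta_tf_\theta(a_t,p_t)\Big],
$$

where the infimum is over distortion rules. Write $U^T_\theta$ when $\beta$ is uniform on the first $T$ periods, and let $V^\beta:=\int U^\beta_\theta\,d\pi$. The patient agent uses

$$
U_\theta(\sigma):=\liminf_{T\to\infty}U^T_\theta(\sigma),\qquad V(\sigma):=\int U_\theta(\sigma)\,d\pi(\theta).
$$

Always playing $a$ yields the static value $V(a)=\int v(a;\theta)\,d\pi$.

**Definition 1.** A policy is *optimal* if it maximizes $V$. It *secures* a continuous function $w:\Theta\to\mathbb R$ if $U_\theta(\sigma)\ge w(\theta)$ for all $\theta$.

Actual outcomes are drawn from a true DGP $p^\star\in\Delta(Y)^A$, which need not be one of the agent's models. Let $\alpha_t$ be the empirical frequency of actions up to $t$. Let $\alpha^\beta(a):=\sum_t\beta_t\mathbf 1\{a_t=a\}$ be the discounted frequency.

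### 3.2 Optimal policies and dynamic consistency

A *splitting* of $\pi$ is a distribution $\tau$ on $\Delta(\Theta)$ with mean $\pi$.

**Proposition 1.**

(i) A continuous $w$ is secured by some policy if and only if
$$
\int w\,d\eta\le G(\eta)\quad\text{for all }\eta\in\Delta(\Theta).\tag{3}
$$
In that case a pure policy secures it.

(ii) A pure optimal policy exists. Its value is $V^*=\min_\tau\int G\,d\tau$, where $\tau$ ranges over the splittings of $\pi$.

(iii) Every policy satisfies $V^\beta(\sigma)\le V^*$ for all $\beta$. Every optimal policy satisfies $V^\beta(\sigma)\to V^*$ as $\beta_1\to0$.

(iv) If a pure policy secures $w$, so does its continuation after any history consistent with it.

By (iii), one policy serves all sufficiently patient agents. By (iv), an agent who keeps her weights $\pi$ never wants to revise it. Finite histories do not discriminate among her criteria, because Nature can produce any such history at zero long-run cost under each of them.

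### 3.3 Long-run frequencies

Define the compact convex set

$$
F(w,p^\star):=\{\alpha\in\Delta(A):f_\theta(\alpha,p^\star)\ge w(\theta)\text{ for all }\theta\in\Theta\}.
$$

**Theorem 1 (Long-run frequencies).** Let $w$ be continuous and satisfy (3).

(i) If a pure policy secures $w$, then under every DGP $p^\star$, almost surely all accumulation points of $(\alpha_t)$ lie in $F(w,p^\star)$.

(ii) Let $J(\alpha,p)$ be continuous, and concave in $\alpha$. There is a pure policy that secures $w$ and, under every DGP $p^\star$, satisfies
$$
J(\alpha_t,p^\star)\to\max_{\alpha\in F(w,p^\star)}J(\alpha,p^\star)\quad\text{a.s.}
$$

Taking $J=-\Vert\alpha-\alpha^0\Vert$ shows that $F(w,p^\star)$ is exactly the set of limit frequencies of pure policies that secure $w$. Taking $J$ to be the true expected payoff shows that the best realized payoff compatible with $w$ is the value of a linear program. A single policy attains that value under all DGPs.

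When $\mu=0$, the inequalities have a simple meaning. If the realized payoff falls short of $w(\theta)$ by $x$, the agent must accumulate at least $\lambda x$ units of log-likelihood per period against the model $q$.

### 3.4 Stability and the value of learning

**Definition 2.** A policy *settles* under $p^\star$ if almost surely $\alpha_t(a)\to1$ for some action $a$, which may be random. It is *stable* if it settles under a dense set of DGPs.

A stable policy may experiment forever with vanishing frequency, and it may settle on an inferior action.

**Theorem 2 (Stable policies gain nothing from data).**

(i) Let $\sigma$ be pure and let $\Gamma:=\min_a\max_\theta\,[U_\theta(\sigma)-v(a;\theta)]$. If $\Gamma>0$, there is a nonempty open set of DGPs under which
$$
\limsup_{t\to\infty}\max_a\alpha_t(a)\le1-\frac{\Gamma}{2M}\quad\text{a.s.}
$$
Thus, for every stable pure policy, one constant action is at least as good under every criterion.

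(ii) Every stable policy, pure or randomized, satisfies $V(\sigma)\le\max_aV(a)$.

To see the idea, suppose that each action falls short of the policy under some criterion. Give each action its worst case under that criterion. Under the resulting DGP, settling on any action would violate one of the policy's guarantees.

Call $\Gamma^*:=V^*-\max_aV(a)$ the *value of learning*.

**Corollary 1.** The following are equivalent.

(a) Some optimal policy is stable.

(b) $\Gamma^*=0$.

(c) There are an action $a$ and a splitting $\tau$ of $\pi$ such that, for $\tau$-almost every $\eta$, $a$ maximizes $G(\cdot\,;\eta)$ and the criteria in the support of $\eta$ share a worst case for $a$.

If no two criteria share a worst case for any action, these conditions hold if and only if one action maximizes $v(\cdot\,;\theta)$ for every $\theta$. Whenever they fail, Theorem 2(i) applies to every pure optimal policy, with $\Gamma\ge\Gamma^*$.

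Worst cases are distinct, for instance, when the criteria share $\rho>0$ and $\mu<\rho$ and any two models disagree about every action.

The conclusion also has a counterpart for agents who discount.

**Corollary 2.** Suppose $\Gamma^*>0$. There is $\gamma>0$ with the following property. For every $\beta$ and every pure $\sigma$ with $V^\beta(\sigma)\ge V^*-\Gamma^*/2$, there is a DGP under which
$$
\mathbb P\Big(\max_a\alpha^\beta(a)>1-\frac{\Gamma^*}{4M}\Big)\le|A|e^{-\gamma/\beta_1}.
$$

By Proposition 1(iii), this covers the best pure policies for $V^\beta$ once $\beta_1$ is small.

### 3.5 Complexity aversion in the running example

In Example 1, let $v_H$ and $v_L$ be the values of $r$ under the two criteria. Under both, $s$ has value $v_s=\bar u+\mu\log2$.

**Proposition 2.** Suppose $v_L<v_H$. Then no optimal policy is stable if and only if
$$
v_L<v_s<\min\{v_H,G(r;\pi)\}.
$$

Since $H\le\log2$, the difference $G(r;\eta)-v_s$ is nonincreasing in $\mu$ for every $\eta$. Raising $\mu$ can therefore create cycles, by ending the dominance of $r$. It removes them once it makes $r$ not worth trying.

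**Example 2.** Let $\rho=1$, $p_H=0.7$, $p_L=0.3$, $\bar u=0.4$, and let $\pi$ be uniform. By (2),
$$
G(r;\pi)=-\tfrac12\log0.21-(1-\mu)\log\big(1+e^{-1/(1-\mu)}\big).
$$
Cycles are unavoidable exactly when $\mu$ is below a threshold of about $0.40$.

At $\mu=0$, the optimal splitting puts its mass on two beliefs, with weights on $q^H$ of about $0.345$ and exactly $1$. The optimal guarantee is $(w_H,w_L)\approx(0.584,0.303)$. Suppose $q^L$ is exactly correct. By Theorem 1, every pure optimal policy keeps the long-run frequency of $r$ between about $0.77$ and $0.97$. Cycles thus persist even under correct specification. A pure policy that abandons $r$ under $q^L$, as a Bayesian would, is worth at most $\bar u$ under both criteria.

## 4 Endogenous Misspecification Concern

We now let the agent be unsure how much to trust her models. Let $\Theta=Q\times I$, where $Q$ is a set of models and $I=[\rho_0,\rho_1]$ is a nondegenerate interval. All criteria share the same $\mu$.

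### 4.1 Many actions and models

Divide time into *reviews*. Review $k$ lasts $k$ periods and ends at $t_k:=k(k+1)/2$. During it the agent plays one action $a^k$, and we write $\hat p_k$ for the empirical distribution of its outcomes. Put

$$
L_k(q):=\sum_{j\le k}j\,R(\hat p_j\Vert q_{a^j}),\qquad L_k:=\min_{q\in Q}L_k(q).
$$

This is Lanzani's log-likelihood ratio, except that the unrestricted alternative may change between reviews. Under a fixed DGP, the two statistics differ by $o(t_k)$ almost surely, by the law of large numbers.

Fix any full-support prior $\nu_0$ on $Q$, and let $\nu_k$ be the Bayesian posterior after review $k$. Given a function $\Lambda$, the myopic policy $\sigma_\Lambda$ starts arbitrarily and then chooses

$$
a^{k+1}\in\arg\max_a\int v(a;q,1/\lambda_k)\,d\nu_k(q),\qquad\lambda_k:=\Lambda(L_k/t_k).
$$

**Theorem 3 (Myopia with endogenous concern suffices).** Suppose either that $Q$ is a singleton, or that $Q$ is convex and $\mu=0$. For every policy $\sigma$ and every $\zeta>0$, there is a continuous increasing $\Lambda$ such that
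$$
\min_{q\in Q}U_{q,\rho}(\sigma_\Lambda)\ge\min_{q\in Q}U_{q,\rho}(\sigma)-\zeta\quad\text{for all }\rho\in I.
$$

The minimum over models is the cautious aggregation of Cerreia-Vioglio et al. (2025). An agent who uses it needs foresight only to choose $\Lambda$. With one model, the theorem says that $\sigma_\Lambda$ can be made approximately optimal for any $\pi$.

### 4.2 Exact optimality of Lanzani's rule

Let $A=\{r,s\}$ and $Q=\{q\}$. Write $v_a(\rho)$ for the static value of $a$, and let $v^*:=\max\{v_r,v_s\}$. At $\lambda=0$, actions are evaluated without distortion.

**Assumption 2 (Single crossing).** There is $\rho^*\in(\rho_0,\rho_1)$ such that the unique static best reply is $r$ when $\lambda<1/\rho^*$ and $s$ when $\lambda>1/\rho^*$.

Let $N_a$ count the uses of $a$ up to $t$, and let $\hat p_a$ be the empirical distribution of its outcomes. Lanzani's statistic is $\mathrm{LLR}_t=\sum_aN_aR(\hat p_a\Vert q_a)$. For $c>0$, let $\sigma_c$ start arbitrarily and then play a static best reply in every period, with concern $\lambda_t=\mathrm{LLR}_t/(ct)$. Let $\sigma_0$ always play $s$. Define

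$$
w_c(\rho):=\min\Big\{v^*(\rho),\ v^*(\rho^*)+c\Big(\frac{\rho}{\rho^*}-1\Big)\Big\}.
$$

**Theorem 4 (Lanzani's rule is optimal).** Suppose Assumption 2 holds.

(i) Each $\sigma_c$ secures $w_c$. For every policy $\sigma$ there is $c\ge0$ with $U_\rho(\sigma)\le w_c(\rho)$ for all $\rho\in I$. Hence, for every $\pi$, some $\sigma_c$ is optimal.

Suppose in addition that $\mu=0$, $\rho_0=0$, and $s$ pays a constant $\bar u$.

(ii) We have $U_0(\sigma_c)\ge\bar u-c$. Every policy with $U_0(\sigma)\ge\bar u-c$ satisfies $U_\rho(\sigma)\le U_\rho(\sigma_c)$ for all $\rho\in[\rho^*,\rho_1]$.

(iii) Let $\pi$ have a positive density and mean above $\rho^*$, and let $\bar\rho$ solve $\mathbb E_\pi[\rho\mid\rho\le\bar\rho]=\rho^*$. Then $\sigma_c$ is optimal for
$$
c=\rho^*\,\frac{v_r(\bar\rho)-\bar u}{\bar\rho-\rho^*}.
$$
If $p^\star$ consists of the worst cases at $\rho^*$, then every pure optimal policy satisfies
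$$
\alpha_t(r)\to\frac{c}{\rho^*R(p_r^\star\Vert q_r)}\quad\text{a.s.}
$$

Since $U_0$ is the worst-case long-run payoff, part (ii) resembles the Neyman–Pearson lemma. The constant $c$ is the loss that the agent tolerates. Given that tolerance, one rule is best at every degree of trust that favors the risky arm.

The limit in (iii) is the frequency at which average misfit, divided by $c$, makes the agent indifferent between the arms. This is Lanzani's mixed $c$-robust equilibrium. Under that DGP, every pure optimal policy reproduces it.

## 5 Conclusion

For a patient agent, cycles are a necessary feature of robust learning. They can be avoided at no cost exactly when a constant action is optimal, and complexity aversion stabilizes optimal behavior only by bringing about that situation. The likelihood-ratio rule that generates cycles for a myopic agent also solves the problem of a forward-looking agent who is unsure how far to trust her model. The exact optimal plan at a fixed discount factor remains an open question.

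## A Appendix: Proofs from Section 3

By uniform continuity, for every $\zeta>0$ there is $C$ such that, for all $\theta,a,p,p'$,

$$
|f_\theta(a,p)-f_\theta(a,p')|\le\zeta+C\Vert p-p'\Vert_1.\tag{4}
$$

Let $\mathcal L$ be the set of functions $\Theta\to[\min f,\max f]$ that are 1-Lipschitz for $d(\theta,\theta'):=\max_{a,p}|f_\theta(a,p)-f_{\theta'}(a,p)|$. It is compact in the sup norm by Arzelà–Ascoli. It contains every $U^\beta(\sigma)$, and it is closed under pointwise liminf and limsup.

### A.1 Two lemmas

For a history $h$ with counts $N_a$ and empirical distributions $\hat p_a$, let $\hat f_\theta(h):=\sum_aN_af_\theta(a,\hat p_a)$.

**Lemma 1.** Uniformly over criteria, policies and distortion rules,
$$
\mathbb E\max_{0\le m\le n}\Big[\hat f_\theta(h_m)-\sum_{t\le m}f_\theta(a_t,p_t)\Big]=o(n).
$$

*Proof.* The process $X_m(a,y):=\sum_{t\le m}\mathbf 1\{a_t=a\}(\mathbf 1\{y_t=y\}-p_t(y))$ is a martingale. Apply Jensen's inequality to the periods in which each action is used, and then (4). This bounds the bracket by $\zeta m+C\sum_{a,y}|X_m(a,y)|$. Doob's inequality gives $\mathbb E\max_{m\le n}|X_m(a,y)|\le\sqrt n$, and $\zeta$ is arbitrary. ∎

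**Lemma 2.** For every $\varepsilon>0$ there is $\gamma>0$ such that, for every pure $\sigma$ and all $\beta$, $\theta$ and $p^\star$,
$$
\mathbb P\big(f_\theta(\alpha^\beta,p^\star)\le U^\beta_\theta(\sigma)-\varepsilon\big)\le e^{-\gamma/\beta_1}.
$$

*Proof.* By uniform continuity and Pinsker's inequality, there is $C>0$ such that $f_\theta(a,p)\le f_\theta(a,p')+\varepsilon/2+CR(p\Vert p')$ for all arguments.

Call the event $E$ and suppose $\mathbb P(E)>0$. Since $\sigma$ is pure, the law $\mathbb P(\cdot\mid E)$ is generated by $\sigma$ and the distortion rule $p_t=\mathbb P(y_t=\cdot\mid h_{t-1},E)$. The chain rule for relative entropy gives
$$
\mathbb E\Big[\sum_tR(p_t\Vert p^\star_{a_t})\Bigm|E\Big]\le-\log\mathbb P(E).
$$
Evaluating this distortion rule and using $\beta_t\le\beta_1$, we obtain
$$
U^\beta_\theta(\sigma)\le\big(U^\beta_\theta(\sigma)-\varepsilon\big)+\varepsilon/2-C\beta_1\log\mathbb P(E).
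$$
Take $\gamma=\varepsilon/(2C)$. ∎

### A.2 Proof of Proposition 1

**Part (i), necessity.** Fix $\eta$. Under every criterion, let Nature answer each action $a$ with the same minimizer in $G(a;\eta)$. This gives $\int U^\beta_\theta(\sigma)\,d\eta\le G(\eta)$ for every $\beta$ and $\sigma$. By Fatou's lemma, $U(\sigma)$ satisfies (3) as well.

**Part (i), sufficiency.** Use the reviews of Section 4.1. Put $b_k:=k^{3/2}$ and
$$
S_k(\theta):=\sum_{j\le k}j\,[f_\theta(a^j,\hat p_j)-w(\theta)],\qquad\Phi_k:=-b_k\log\int e^{-S_k/b_k}d\pi.
$$
Let $\eta_k$ have density proportional to $e^{-S_k/b_k}$ with respect to $\pi$. Choose $a^1$ arbitrarily and let $a^{k+1}$ maximize $G(\cdot\,;\eta_k)$. By (3), $\int(S_{k+1}-S_k)\,d\eta_k\ge0$ for every realization of $\hat p_{k+1}$.

The quantity $-b\log\int e^{-S/b}d\pi$ is nondecreasing in $b$. Together with Hoeffding's lemma, this gives
$$
\Phi_{k+1}\ge\Phi_k-b_k\log\int e^{-(S_{k+1}-S_k)/b_k}d\eta_k\ge\Phi_k-O(k^2/b_k).
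$$
So $\Phi_k\ge-O(k^{3/2})$, uniformly over histories.

Given $\theta$ and $\zeta>0$, continuity provides a neighborhood $O$ of $\theta$ on which $S_k\le S_k(\theta)+\zeta t_k$ for all $k$ and all histories. Then
$$
S_k(\theta)\ge\Phi_k-\zeta t_k+b_k\log\pi(O).
$$
Hence $S_k(\theta)\ge-o(t_k)$ uniformly over histories. Applying Lemma 1 within each review, every distortion rule yields $\mathbb E\sum_{t\le t_k}f_\theta(a_t,p_t)\ge t_kw(\theta)-o(t_k)$. An unfinished review at date $T$ has length $O(\sqrt T)$, so the policy secures $w$.

**Part (ii).** The functions in $\mathcal L$ that satisfy (3) form a compact set containing every $U(\sigma)$. A maximizer of $\int w\,d\pi$ on this set is secured by a pure policy, which is therefore optimal. By (i), $V^*$ is also the supremum of $\int w\,d\pi$ over all continuous $w$ satisfying (3).

We use the following standard fact (Phelps, 2001, Section 3). For a continuous function on a compact convex set, the supremum at a point of its continuous affine minorants equals its least integral over probabilities with that barycenter. The continuous affine functions on $\Delta(\Theta)$ are the maps $\eta\mapsto\int w\,d\eta$ with $w$ continuous. The formula for $V^*$ follows.

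**Part (iii).** We showed that $U^\beta(\sigma)$ satisfies (3), so $V^\beta(\sigma)\le V^*$. The function $\beta$ is a mixture of uniform discount functions, with weights $m_T=T(\beta_T-\beta_{T+1})$. Thus $U^\beta_\theta\ge\sum_Tm_TU^T_\theta$. Since $\sum_{T\le N}m_T\le N\beta_1$, we get $\liminf_{\beta_1\to0}U^\beta_\theta\ge U_\theta$. Now apply Fatou's lemma.

**Part (iv).** Nature can force a history $h$ of length $n$ by using point masses. Hence $(n+T)U^{n+T}_\theta(\sigma)\le n\max f+TU^T_\theta(\sigma|h)$. Divide by $T$ and let $T\to\infty$. ∎

### A.3 Proof of Theorem 1

**Part (i).** Apply Lemma 2 with uniform weights, for which $\beta_1=1/T$. By Borel–Cantelli, $\liminf_Tf_\theta(\alpha_T,p^\star)\ge w(\theta)$ almost surely. This holds simultaneously on a countable dense subset of $\Theta$, and continuity gives the claim. In particular, $F(w,p)$ is nonempty for every $p$.

**Part (ii).** Let $\sigma^0$ be a pure policy securing $w$. Let $\varepsilon_m$ be the largest change in any $f_\theta(a,p)$ when each coordinate of $p$ moves by at most $m^{-1/5}$. Then $\varepsilon_m\to0$.

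Divide time into epochs, with epoch $m$ lasting $m$ periods. Play arbitrarily while $m<|A|^2$. Each later epoch has up to three phases.

1. Play each action $\lfloor\sqrt m/|A|\rfloor$ times, and let $\tilde p$ be the resulting profile of empirical distributions. Choose $\alpha^{(m)}$ to maximize $J(\cdot,\tilde p)$ on $F(w-\varepsilon_m,\tilde p)$.
2. Follow a sequence of actions whose first $n$ terms contain each $a$ a total of $n\alpha^{(m)}(a)+O(1)$ times, for all $n$. Stop as soon as the counts within this phase satisfy $|N(a,y)-N_a\tilde p_a(y)|>2m^{4/5}$ for some $(a,y)$.
3. If phase 2 stops, run $\sigma^0$ afresh for the rest of the epoch.

*The policy secures $w$.* Fix $\theta$ and a distortion rule. Phase 1 has length $O(\sqrt m)$. If phase 2 lasts $n$ periods, its counts satisfy $N_a\Vert\hat p_a-\tilde p_a\Vert_1=O(m^{4/5})$. By (4), its value of $\hat f_\theta$ is at least
$$
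nf_\theta(\alpha^{(m)},\tilde p)-o(m)\ge nw(\theta)-o(m).
$$
Lemma 1 transfers this bound, in expectation, to the sum of the $f_\theta(a_t,p_t)$. The length $\ell\le m$ of phase 3 is known when it starts. Its conditional expected contribution is at least $\ell U^\ell_\theta(\sigma^0)\ge\ell w(\theta)-o(m)$. Each epoch therefore contributes at least $mw(\theta)-o(m)$ in expectation, and an unfinished epoch is negligible.

*Behavior under $p^\star$.* By the Azuma–Hoeffding inequality and Borel–Cantelli, almost surely all late epochs satisfy $\Vert\tilde p-p^\star\Vert_\infty\le m^{-1/5}$. They also satisfy $|N(a,y)-N_ap^\star_a(y)|\le m^{4/5}$ throughout phase 2. In these epochs phase 3 is not reached, and $F(w,p^\star)\subset F(w-\varepsilon_m,\tilde p)$. Hence
$$
\liminf_mJ(\alpha^{(m)},p^\star)\ge\max_{\alpha\in F(w,p^\star)}J(\alpha,p^\star).
$$
Up to $o(1)$, $\alpha_t$ is an average of the $\alpha^{(m)}$ with vanishing weight on each fixed epoch. Concavity gives the same lower bound for $\liminf_tJ(\alpha_t,p^\star)$. Part (i) gives the matching upper bound. ∎

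### A.4 Proof of Theorem 2

**Part (i).** For each $a$, choose $\theta_a$ with $U_{\theta_a}(\sigma)\ge v(a;\theta_a)+\Gamma$. The set
$$
\{p^\star:f_{\theta_a}(a,p^\star_a)<v(a;\theta_a)+\Gamma/2\text{ for all }a\}
$$
is open. It is nonempty because the $p^\star_a$ can be chosen separately. Under any DGP in it, Theorem 1(i) shows that almost surely every accumulation point $\alpha$ satisfies, for every $a$,
$$
\Gamma/2\le f_{\theta_a}(\alpha,p^\star)-f_{\theta_a}(a,p^\star_a)\le(1-\alpha(a))M.
$$

**Part (ii).** Nature cannot control the agent's randomization, so Lemma 2 does not apply. For each history $h$ consistent with $\sigma$, let $W_h(\theta):=\limsup_TU^T_\theta(\sigma|h)$. Let $\mathcal W\subset\mathcal L$ be the closure of the set of these functions. Fix $\varepsilon>0$, and let $z^*$ maximize
$$
\Psi(z):=\int(z+\varepsilon e^z)\,d\pi
$$
on $\mathcal W$. Fix a full-support DGP $p$ under which $\sigma$ settles. Such DGPs are dense, and under each of them every consistent history has positive probability. Below, $\Vert\cdot\Vert$ is the norm of $L^2(\pi)$.

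*Step 1: Continuation values near $z^*$ barely move.* Nature may follow $p$ until date $t$ and optimize afterwards. So $W_h\le\mathbb E[W_{h_t}\mid h]$ pointwise, for all $t$ beyond the length of $h$. With $\varepsilon':=\varepsilon e^{\min f}/2$, all $z,z'\in\mathcal L$ satisfy
$$
\Psi(z')\ge\Psi(z)+\int(1+\varepsilon e^z)(z'-z)\,d\pi+\varepsilon'\Vert z'-z\Vert^2.
$$
Set $z=W_h$ and $z'=W_{h_t}$, and take conditional expectations:
$$
\varepsilon'\,\mathbb E\big[\Vert W_{h_t}-W_h\Vert^2\mid h\big]\le\Psi(z^*)-\Psi(W_h).\tag{5}
$$

*Step 2: One action dominates $z^*$ under $p$.* Let $a_\infty$ be the action on which $\sigma$ settles. Nature may follow $p$ forever, so
$$
W_{h_t}(\theta)\le\sum_a\mathbb P(a_\infty=a\mid h_t)f_\theta(a,p_a).
$$
Define the 1-Lipschitz function $D(z):=\min_a\Vert(z-f_\cdot(a,p_a))^+\Vert$. By Lévy's zero-one law, $D(W_{h_t})\to0$ almost surely. Bounded convergence and (5) then give
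$$
D(W_h)\le\sqrt{(\Psi(z^*)-\Psi(W_h))/\varepsilon'}.
$$
Letting $W_h\to z^*$ yields $D(z^*)=0$. Since $\pi$ has full support, some $a$ satisfies $z^*(\theta)\le f_\theta(a,p_a)$ for all $\theta$.

*Step 3: Conclusion.* Suppose every $a$ had some $\theta_a$ with $v(a;\theta_a)<z^*(\theta_a)$. Then $\{p:f_{\theta_a}(a,p_a)<z^*(\theta_a)\text{ for all }a\}$ would be open and nonempty. This contradicts Step 2, which holds for a dense set of DGPs. So $z^*\le v(a;\cdot)$ for some $a$, and
$$
V(\sigma)\le\Psi(W_\varnothing)\le\Psi(z^*)\le\max_aV(a)+\varepsilon e^{\max f}.
$$
Let $\varepsilon\to0$. ∎

### A.5 Proofs of Corollaries 1 and 2 and Proposition 2

*Corollary 1.* Constant actions are stable, so (a) and (b) are equivalent by Theorem 2(ii). For any action $a$ and splitting $\tau$, (1) gives
$$
\int G\,d\tau\ge\int G(a;\eta)\,d\tau(\eta)\ge V(a).
$$
By Proposition 1(ii), $V^*=V(a)$ exactly when some splitting makes both inequalities bind. This is condition (c). If worst cases are distinct, that splitting must consist of point masses. Then $a$ maximizes $v(\cdot\,;\theta)$ for $\pi$-almost every $\theta$, and hence for all $\theta$ by continuity. The converse uses the same splitting. Finally, an optimal $\sigma$ satisfies $\max_\theta[U_\theta(\sigma)-v(a;\theta)]\ge V^*-V(a)\ge\Gamma^*$ for every $a$. ∎

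*Corollary 2.* For each $a$, choose $\theta_a$ with $U^\beta_{\theta_a}(\sigma)\ge v(a;\theta_a)+\Gamma^*/2$, and let $p^\star_a$ be a worst case for $a$ under $\theta_a$. Apply Lemma 2 with $\varepsilon=\Gamma^*/4$ to each $\theta_a$. Outside the $|A|$ exceptional events, $(1-\alpha^\beta(a))M\ge\Gamma^*/4$ for all $a$. ∎

*Proposition 2.* The two worst cases for $r$ differ. By the proof of Corollary 1, always playing $r$ is optimal exactly when $v_L\ge v_s$. Both worst cases for $s$ are uniform, so always playing $s$ is optimal exactly when $\pi$ lies in the convex hull of $\{\eta:G(r;\eta)\le v_s\}$.

Suppose $v_L<v_s$. If $v_H\le v_s$, this hull contains every belief. If $v_H>v_s$, concavity of $G(r;\cdot)$ makes the set an interval, so the condition is $G(r;\pi)\le v_s$. ∎

## B Appendix: Proofs from Section 4

### B.1 Proof of Theorem 3

Let $w(\rho):=\min_qU_{q,\rho}(\sigma)$, which is continuous, and let $B:=\max_{q,a,y}|\log q_a(y)|$.

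**Step 1: A static inequality.** Let $\eta\in\Delta(I)$ have mean $\rho>0$, and let $\nu\in\Delta(Q)$ have mean $\bar q\in Q$. Since $f$ is affine in the degree of trust, (3) applied to $\delta_{\bar q}\otimes\eta$ gives the first inequality in
$$
\int w\,d\eta\le\max_av(a;\bar q,\rho)\le\max_a\int v(a;q,\rho)\,d\nu(q).\tag{6}
$$
The second is trivial if $Q$ is a singleton. If $\mu=0$, it holds because $v(a;q,\rho)=-\rho\log\sum_yq_a(y)e^{-u(a,y)/\rho}$ is convex in $q$.

**Step 2: The function $\Lambda$.** For $\varepsilon>0$, define
$$
\psi(x):=-\varepsilon\log\Big(\frac1{|I|}\int_Ie^{-(\rho x-w(\rho))/\varepsilon}d\rho\Big),
$$
and let $\eta_x$ have density proportional to the integrand. Then $\psi'(x)>0$ is the mean of $\eta_x$, and $\psi''$ is negative and bounded. The Gibbs identity gives
$$
\psi(x)-x\psi'(x)\ge-\int w\,d\eta_x.\tag{7}
$$
By uniform continuity, we can fix $\varepsilon$ so small that
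$$
\psi(x)\le\rho x-w(\rho)+\zeta\quad\text{for all }x\in[0,B],\ \rho\in I.\tag{8}
$$
Set $\Lambda:=1/\psi'$, which is continuous and increasing.

**Step 3: The posterior tracks the best fit.** Define
$$
e_k:=(k+1)\int R(\hat p_{k+1}\Vert q_{a^{k+1}})\,d\nu_k(q)-(L_{k+1}-L_k).
$$
We claim that $\sum_{k<K}e_k^+=o(t_K)$, uniformly over histories.

The posterior has density proportional to $e^{-L_k(q)}$ with respect to $\nu_0$. Hence
$$
\int(L_k(q)-L_k)\,d\nu_k\le-\log\int e^{-(L_k(q)-L_k)}d\nu_0=o(t_k).
$$
The last bound is uniform because the functions $L_k(\cdot)/t_k$ are equicontinuous and, for each radius, $\nu_0$ gives all balls in $Q$ a common positive mass. Also, $L_{k+1}\ge L_k$ and $L_{k+1}(q)\le L_k(q)+(k+1)B$. So there are constants $\Xi_K=o(t_K)$ with
$$
\int(L_{k+1}(q)-L_{k+1})\,d\nu_k\le\Xi_K\quad\text{for all }k<K.
$$

Let $q^{k+1}$ minimize $L_{k+1}(\cdot)$, and let $N_{k+1}(a,y)$ count the occurrences of $(a,y)$ up to $t_{k+1}$. The set $Q$ is convex and $-\log$ has second derivative at least one on $(0,1]$. Therefore
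$$
L_{k+1}(q)-L_{k+1}\ge\tfrac12\sum_{a,y}N_{k+1}(a,y)\big(q_a(y)-q^{k+1}_a(y)\big)^2.
$$
Moreover, $L_{k+1}-L_k\ge(k+1)R(\hat p_{k+1}\Vert q^{k+1}_{a^{k+1}})$. With sums taken over the periods of review $k+1$, it follows that
$$
e_k\le\sum_t\int\log\frac{q^{k+1}_{a_t}(y_t)}{q_{a_t}(y_t)}\,d\nu_k\le e^B\sum_t\sqrt{\frac{2\Xi_K}{N_{k+1}(a_t,y_t)}}.
$$
At the $n$th occurrence of a pair $(a,y)$, the denominator is at least $n$. Thus $\sum_{k<K}e_k^+=O(\sqrt{\Xi_Kt_K})=o(t_K)$.

**Step 4: A potential.** Let $x_k:=L_k/t_k\in[0,B]$ and $\hat\rho_k:=\psi'(x_k)$. Put
$$
Z_k:=\sum_{j\le k}j\big(\mathbb E_{\hat p_j}[u(a^j,y)]+\mu H(\hat p_j)\big),\qquad\Phi_k:=Z_k+t_k\psi(x_k).
$$
On $\{0\le L\le Bt\}$, the map $(L,t)\mapsto t\psi(L/t)$ has gradient $(\psi',\psi-x\psi')$ and Hessian $O(1/t)$. Both arguments change by $O(k)$ in one review, so the Taylor remainder is $O(1)$. By (7),
$$
\Phi_{k+1}-\Phi_k\ge(k+1)\Big[\int f_{q,\hat\rho_k}(a^{k+1},\hat p_{k+1})\,d\nu_k-\int w\,d\eta_{x_k}\Big]-\rho_1e_k^+-O(1).
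$$
The bracket is nonnegative by (6) and the choice of $a^{k+1}$. Step 3 gives $\Phi_K\ge-o(t_K)$. By (8), for every $(q,\rho)$,
$$
\sum_{j\le K}jf_{q,\rho}(a^j,\hat p_j)\ge Z_K+\rho L_K\ge\Phi_K+t_K(w(\rho)-\zeta).
$$
Lemma 1, applied within each review, shows that $\sigma_\Lambda$ secures $w-\zeta$. ∎

### B.2 Proof of Theorem 4

Here $G(\eta)=v^*(\mathbb E_\eta[\rho])$. Each $v_a$ is concave and nondecreasing, and $v_r(\rho^*)=v_s(\rho^*)$.

**Part (i).** The policy $\sigma_0$ secures $v_s\ge w_0$. Let $c>0$, and fix $\rho\ge\rho^*$, a horizon $T$ and a distortion rule. Let $m$ be the largest integer below $T$ with $a_{m+1}=s$, or $m=0$ if there is none. By Assumption 2, $\mathrm{LLR}_m\ge cm/\rho^*$. Both actions have value $v^*(\rho^*)$ at $\rho^*$, so
$$
\hat f_\rho(h_m)=\hat f_{\rho^*}(h_m)+(\rho-\rho^*)\mathrm{LLR}_m\ge m\Big[v^*(\rho^*)+c\Big(\frac\rho{\rho^*}-1\Big)\Big]\ge mw_c(\rho).\tag{9}
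$$
From period $m+2$ to $T$ the agent plays $r$, and $f_\rho(r,p_t)\ge v^*(\rho)\ge w_c(\rho)$. Lemma 1 is uniform in $m$, so $U^T_\rho(\sigma_c)\ge w_c(\rho)-o(1)$.

For $\rho\le\rho^*$, exchange the roles of $r$ and $s$. Then $\mathrm{LLR}_m\le cm/\rho^*$, and (9) holds again. Thus $\sigma_c$ secures $w_c$.

Now take any $\sigma$. By (3), the least concave majorant of $U(\sigma)$ lies below $v^*$. Write a supergradient of this majorant at the interior point $\rho^*$ as $c/\rho^*$. If $c\ge0$, then $U(\sigma)\le w_c$. If $c<0$, then $U(\sigma)\le w_0$, because $v^*$ is nondecreasing.

**Part (ii).** We have $w_c(0)=\bar u-c$. For $\rho\ge\rho^*$, apply (3) to the distribution on $\{0,\rho\}$ with mean $\rho^*$:
$$
\Big(1-\frac{\rho^*}\rho\Big)U_0(\sigma)+\frac{\rho^*}\rho U_\rho(\sigma)\le\bar u.
$$
If $U_0(\sigma)\ge\bar u-c$, this gives $U_\rho(\sigma)\le\bar u+c(\rho/\rho^*-1)$. Also $U_\rho(\sigma)\le v^*(\rho)$. Hence $U_\rho(\sigma)\le w_c(\rho)\le U_\rho(\sigma_c)$.

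**Part (iii).** The assumptions on $\pi$ give a unique $\bar\rho\in(\rho^*,\rho_1)$. By (3), every securable $w$ satisfies
$$
\mathbb E_\pi[w(\rho)\mid\rho\le\bar\rho]\le\bar u\qquad\text{and}\qquad w\le v_r\text{ on }[\bar\rho,\rho_1].\tag{10}
$$
For the stated $c$, concavity of $v_r$ implies that $w_c$ equals $\bar u+c(\rho/\rho^*-1)$ on $[0,\bar\rho]$ and equals $v_r$ above $\bar\rho$. It attains both bounds, so $\sigma_c$ is optimal.

Let $\sigma$ be any pure optimal policy. Then $w=U(\sigma)$ also attains both bounds in (10), and $w\le w_{c'}$ for some $c'$ by (i). The line $\bar u+c'(\rho/\rho^*-1)$ lies above $w$ and has the same conditional mean on $[0,\bar\rho]$. The two therefore coincide on that interval. Since $w(\bar\rho)=v_r(\bar\rho)$, we get $c'=c$.

Under the stated DGP, $p^\star_s=q_s$ and
$$
f_\rho(\alpha,p^\star)=\bar u+(\rho-\rho^*)\,\alpha(r)R(p^\star_r\Vert q_r).
$$
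By Theorem 1(i), almost surely every accumulation point $\alpha$ makes this at least $\bar u+(\rho-\rho^*)c/\rho^*$ for all $\rho\in[0,\bar\rho]$. Taking $\rho$ on both sides of $\rho^*$ gives $\alpha(r)R(p^\star_r\Vert q_r)=c/\rho^*$. ∎
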